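\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Hs}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dksd}{\operatorname{DKSD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimum Stein Discrepancy Estimators\\ without $U$-Statistic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model with an unknown normalising constant can be fitted by minimising a diffusion kernel Stein discrepancy (DKSD). Barp, Briol, Duncan, Girolami and Mackey showed that the resulting estimator is strongly consistent and asymptotically normal. We give a short proof of both statements in which the only limit theorems quoted are the strong law for real random variables and the central limit theorem in $\R^r$. The loss is the squared norm of a single sample mean, less a diagonal term, and one elementary inequality removes that term from both the loss and its gradient. The hypotheses weaken as a result. Consistency needs no derivative in the parameter. In a well-specified model, asymptotic normality needs one derivative instead of three, and a second moment only at the true parameter.
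\end{abstract}

\section{Introduction}

Likelihood methods are hard to apply to a density that is known only up to a constant. Score matching \cite{Hyvarinen} and Stein discrepancies \cite{GorhamMackey} avoid the constant by working with the gradient of the log-density, and kernel Stein discrepancies \cite{Chwialkowski,Liu,OatesGirolamiChopin} do so in closed form. Barp et al.\ \cite{Barp} proposed to estimate parameters by minimising a $U$-statistic for the diffusion kernel Stein discrepancy (DKSD). Their main result \cite[Theorems 3 and 4]{Barp} is that this estimator is strongly consistent and asymptotically normal.

The original proof treats the loss as a general $U$-statistic. It expands the Stein kernel into five terms and bounds their parameter derivatives up to order three. It then verifies equicontinuity twice, in order to apply a uniform strong law for $U$-statistics \cite{Yeo} to the loss and to its Hessian. Hoeffding's central limit theorem \cite{Hoeffding}, a computation of the limiting Hessian and the theory of extremum estimators \cite{Newey} complete the argument.

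Later treatments by Matsubara et al.\ \cite{Matsubara}, Oates \cite{Oates} and Qu, Fan and Vemuri \cite{Qu} concern the corresponding $V$-statistic, and allow other operators or sample spaces. To our knowledge, the normality proofs in this line of work all go through the Hessian of the double sum and the limit theory of $U$- or $V$-statistics. The consistency results of \cite{Matsubara,Qu} also assume that the Stein kernel is integrable on the diagonal. This is a second-moment condition, whereas \cite[Theorem 3]{Barp} assumes only first moments.

In this paper we prove the theorems of \cite{Barp}, for the original estimator and under weaker hypotheses, using ordinary sample means only. We write the loss as a least-squares criterion minus a diagonal term, bound the diagonal term directly, and linearise the residual. No $U$-statistic theory, equicontinuity check or expansion of the Stein kernel is needed. In the well-specified case no Hessian appears either.

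The ingredients are classical. The Stein feature map appears in \cite{Barp,Chwialkowski}. Linearising the residual is the standard approach to the generalised method of moments \cite{Hansen}, developed in Hilbert spaces in \cite{Carrasco,Millar}. Strong laws for kernel features are used in \cite{MartinezTaboada,Oates}, and Huang and Niu \cite{Huang} linearise the Stein feature to study tests in which an asymptotically linear estimator is plugged in. That diagonal terms need few moments is known from the theory of $V$-statistics \cite{GineZinn}. Our contribution is to combine these ideas into a direct proof, in particular through the bound \eqref{eq:diaggrad} on the gradient of the diagonal term.

Section~\ref{sec:estimators} puts the estimator in least-squares form. Section~\ref{sec:theory} states the two theorems and compares their hypotheses with those of \cite{Barp}. Complete proofs are given in the supplementary material.

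\section{Minimum DKSD Estimators as Least Squares}\label{sec:estimators}

Let $X_1,X_2,\ldots$ be independent with law $\Q$ on an open set $\X\subset\R^d$. We write $\Q u=\int u\dd\Q$ and $\Q_nu=\frac1n\sum_{i=1}^nu(X_i)$. The model $\{\P_\theta:\theta\in\Theta\subset\R^r\}$ has positive densities $p_\theta$, and $m_\theta:\X\to\R^{d\times d}$ is a diffusion matrix, which may depend on $\theta$. Both are $C^1$ in $x$. Let $\Hs$ be the reproducing kernel Hilbert space of a kernel $K:\X\times\X\to\R^{d\times d}$. Throughout, $K$ is bounded and has bounded mixed derivatives $\partial_{y_b}\partial_{x_a}K$.

\subsection{Diffusion Kernel Stein Discrepancy Estimators}

Set $s_\theta=m_\theta^\top\nabla_x\log p_\theta$. The diffusion Stein operator and the population loss are
\[
\St_\theta[f]=s_\theta\cdot f+\nabla\cdot(m_\theta f),\qquad
L(\theta)=\dksd_{K,m}(\Q\|\P_\theta)^2=\sup_{\|f\|_{\Hs}\le1}\big|\Q\,\St_\theta[f]\big|^2 .
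\]
The Stein kernel $k^0_\theta(x,y)$ is obtained by applying $\St_\theta$ in $x$ to each column of $K(x,y)$, and then in $y$ to the resulting vector. The estimator $\hat\theta_n$ is a measurable minimiser over $\Theta$ of
\[
L_n(\theta)=\frac1{n(n-1)}\sum_{i\ne j}k^0_\theta(X_i,X_j).
\]
The parameter enters only through the coefficients of the operator,
\[
c_\theta(x)=\big(s_\theta(x),\ \nabla\cdot m_\theta(x),\ m_\theta(x)\big)\in\R^{2d+d^2},
\qquad (\nabla\cdot m)_i=\textstyle\sum_a\partial_am_{ai}.
\]
The following form of \cite[Theorem 1]{Barp} makes this dependence explicit (see Appendix~\ref{app:feature}).

\begin{proposition}[\textbf{Stein Features}]\label{prop:feature}
The space $\Hs$ is separable. There are linear maps $T_x:\R^{2d+d^2}\to\Hs$, independent of $\theta$ and with $\sup_x\|T_x\|<\infty$, such that $\phi_\theta(x)=T_xc_\theta(x)$ is measurable in $x$ and
\[
\St_\theta[f](x)=\ip f{\phi_\theta(x)}\quad(f\in\Hs),\qquad
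k^0_\theta(x,y)=\ip{\phi_\theta(x)}{\phi_\theta(y)} .
\]
If $c_\theta\in L^1(\Q)$, then $L(\theta)=\|\Q\phi_\theta\|^2$.
\end{proposition}

Thus $\phi_\theta$ inherits all moment bounds and all smoothness in $\theta$ from $c_\theta$. Expanding a square gives the identity on which both proofs rest:
\begin{equation}\label{eq:square}
\frac{n-1}n\,L_n(\theta)=\|\Q_n\phi_\theta\|^2-\frac1{n^2}\sum_{i=1}^n\|\phi_\theta(X_i)\|^2 .
\end{equation}

\subsection{Identifiability and the Information Tensor}

Suppose the model is well specified, so that $\Q=\P_{\theta_*}$ has density $q=p_{\theta_*}$. As in \cite{Barp}, $K$ is \emph{in the Stein class of $\Q$} if $\int\nabla_x\cdot\big(q(x)m_\theta(x)K(x,y)\big)\dd x=0$ for all $y$ and $\theta$. It is \emph{integrally positive definite} (IPD) if $\iint\dd\nu(x)^\top K(x,y)\dd\nu(y)>0$ for every finite non-zero vector measure $\nu$. Put $\delta_\theta=m_\theta^\top\nabla\log(p_\theta/q)$. The next statement is \cite[Proposition 1]{Barp} applied to the model, and is proved in Appendix~\ref{app:ident}.

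\begin{proposition}[\textbf{Identifiability}]\label{prop:ident}
Let $\Q=\P_{\theta_*}$, let $c_{\theta_*}\in L^1(\Q)$, and let $K$ be in the Stein class of $\Q$. Then $L(\theta_*)=0$. Suppose also that $\X$ is connected, $K$ is IPD, $\theta\mapsto\P_\theta$ is injective, every $m_\theta(x)$ is invertible, and $c_\theta,\delta_\theta\in L^1(\Q)$ for all $\theta$. Then $\theta_*$ is the unique minimiser of $L$.
\end{proposition}

When $L(\theta_*)=0$, the \emph{information tensor} is the symmetric matrix $g$ for which
\begin{equation}\label{eq:g}
L(\theta_*+h)=h^\top g\,h+o(\|h\|^2).
\end{equation}
This is the usual metric attached to a divergence \cite{Amari}. Appendix~\ref{app:info} matches it with the definition of $g_{\dksd}(\theta_*)$ in \cite{Barp}.

\section{Theoretical Properties of Minimum DKSD Estimators}\label{sec:theory}

Call a family $u_\theta(x)$, measurable in $x$, \emph{regular} on a compact set $C\subset\Theta$ if there is an envelope $F\in L^1(\Q)$ such that, for $\Q$-a.e.\ $x$, the map $\theta\mapsto u_\theta(x)$ is continuous on $C$ with norm at most $F(x)$.

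\begin{theorem}[\textbf{Strong Consistency}]\label{thm:cons}
Let $c_\theta$ be regular on each compact subset of $\Theta$. Let $\theta_*$ be the unique minimiser of $L$, as is the case under Proposition~\ref{prop:ident}. Assume either that $\Theta$ is compact, or that $\Theta$ and the $L_n$ are convex and $\theta_*\in\operatorname{int}\Theta$. Then, almost surely, $L_n$ has a minimiser for all large $n$, and every sequence of minimisers converges to $\theta_*$.
\end{theorem}

\begin{theorem}[\textbf{Central Limit Theorem}]\label{thm:clt}
Let $\theta_*$ minimise $L$, let $B\subset\Theta$ be a closed ball of positive radius centred at $\theta_*$, and suppose $\hat\theta_n\xrightarrow{p}\theta_*$. Assume that $c_{\theta_*}\in L^2(\Q)$ and that $\nabla_\theta c_\theta$ exists and is regular on $B$. Set
\[
\psi(x)=\int\nabla_\theta k^0_{\theta_*}(x,y)\dd\Q(y),\qquad \Sigma=\Q[\psi\psi^\top].
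\]
\begin{enumerate}
\item[(a)] If $L(\theta_*)=0$, as in the well-specified case, then $g$ exists. If $g$ is invertible, then
\[
\sqrt n\,(\hat\theta_n-\theta_*)=-g^{-1}\sqrt n\,\Q_n\psi+o_p(1)\ \xrightarrow{d}\ \mathcal N\big(0,\,g^{-1}\Sigma g^{-1}\big).
\]
\item[(b)] If $L(\theta_*)>0$, assume also that $\nabla_\theta c_{\theta_*}\in L^2(\Q)$ and that $\nabla^2_\theta c_\theta$ exists and is regular on $B$. Then the same conclusion holds with $\frac12\nabla^2L(\theta_*)$ in place of $g$, provided this matrix is invertible.
\end{enumerate}
\end{theorem}

The proofs are in Appendix~\ref{app:proofs}. We now check that these statements contain those of \cite{Barp}.

In \cite[Theorem 3]{Barp}, conditions 1 and 3 give an integrable envelope for $c_\theta$ on compact sets. Conditions 2 and 4 make $c_\theta$ differentiable in $\theta$, hence continuous, so $c_\theta$ is regular. The bounds on those derivatives are not needed. Uniqueness of the minimiser is assumed in \cite{Barp} in the misspecified case, and is otherwise obtained from \cite[Proposition 1]{Barp}. We therefore read the hypotheses of that proposition as being in force. Something of the kind is necessary, since $K=0$ meets all the other conditions.

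In \cite[Theorem 4]{Barp}, conditions 1 and 2 give square-integrable envelopes for $c_\theta$ and $\nabla_\theta c_\theta$. Conditions 3 and 4 give integrable envelopes for the second and third derivatives, so the first two derivatives are regular near $\theta_*$. That theorem is set in the well-specified case and follows from part (a). Part (b) is its misspecified counterpart under the same moment conditions.

The weaker hypotheses admit new models. Take $p_\theta(x)\propto\exp(-|x-\theta|^\beta)$ on $\R$ with $2<\beta<3$, together with $m=1$, a Gaussian kernel, and a compact interval $\Theta$ having the true parameter in its interior. Then $\partial_\theta s_\theta(x)=\beta(\beta-1)|x-\theta|^{\beta-2}$ is regular, and $g>0$ by \eqref{eq:gint}, so both theorems apply. The second derivative is unbounded near $\theta=x$, so \cite[Theorem 4]{Barp} does not.

\section{Conclusion}

Up to a negligible diagonal term, minimum DKSD estimation is nonlinear least squares in a Hilbert space. Consistency follows from uniform convergence of one sample mean, and asymptotic normality follows from the normal equations. The limit arguments use only \eqref{eq:square} and the regularity of $\phi_\theta$, so they apply to any Stein operator with a feature map of the same regularity. We have not revisited the companion results of \cite{Barp} on robustness or on diffusion score matching, whose loss is already an ordinary sample mean.

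\newpage
\appendix
\begin{center}{\Large\textbf{Supplementary Material}}\end{center}

Appendix~\ref{app:background} proves the one probabilistic lemma that we need. Appendices~\ref{app:derivation} and~\ref{app:info} derive the basic properties of the DKSD, so that no result of \cite{Barp} is assumed. Appendix~\ref{app:proofs} proves the two theorems.

\section{Background on Sample Means}\label{app:background}

The first limit below is a case of Mourier's strong law \cite{Mourier}, and the second is a case of the Marcinkiewicz--Zygmund law \cite{MZ}. We derive both from the scalar strong law.

\begin{lemma}\label{lem:mean}
Let $u_\theta$ take values in a separable Hilbert space $E$ and be regular on $C$ with envelope $F$. Then $\theta\mapsto\Q u_\theta$ is continuous on $C$ and, almost surely,
\[
\sup_{\theta\in C}\|\Q_nu_\theta-\Q u_\theta\|\to0,
\qquad
\varepsilon_n^2:=\frac1{n^2}\sum_{i=1}^nF(X_i)^2\to0 .
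\]
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence. Let $v_1=0,v_2,\ldots$ be dense in the space of continuous maps $C\to E$ with the supremum norm. Let $u^N(x)$ be the first of $v_1,\ldots,v_N$ that is nearest to $\theta\mapsto u_\theta(x)$, and let $\rho_N(x)$ be its distance. These are measurable, since the supremum can be taken over a countable set. Moreover $\rho_N\le F$ and $\rho_N\to0$ a.e. As $u^N$ takes finitely many values, the scalar strong law gives $\|\Q_nu^N-\Q u^N\|_\infty\to0$. It also gives $\Q_n\rho_N\to\Q\rho_N$. Hence
\[
\limsup_n\,\sup_{\theta\in C}\|\Q_nu_\theta-\Q u_\theta\|\le2\,\Q\rho_N ,
\]
and the right side tends to $0$ as $N\to\infty$. For the second limit, use $\sum a_i^2\le(\sum a_i)^2$ for $a_i\ge0$ to get
\[
\varepsilon_n^2\le N^2/n+\big(\Q_n[F\mathbf 1_{F>N}]\big)^2 ,
\]
and let $n\to\infty$, then $N\to\infty$.
\end{proof}

\section{Derivation of the Least-Squares Form}\label{app:derivation}

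\subsection{Proof of Proposition~\ref{prop:feature}: Stein Features}\label{app:feature}

We use the standard difference-quotient construction (compare \cite[Lemma 4.34]{Steinwart}). The vectors $K_x^i=K(\cdot,x)e_i$ satisfy $\ip f{K_x^i}=f_i(x)$ and span a dense subspace of $\Hs$. Let $M$ bound the entries of $K$ and of its mixed derivatives, so that $\|K_x^i\|^2\le M$. The quantity $\|K^i_{x+te_a}-K^i_x\|^2$ is a mixed second difference of $K_{ii}$. By the mean value theorem it is at most $Mt^2$ whenever the segment from $x$ to $x+te_a$ lies in $\X$. In particular $x\mapsto K_x^i$ is continuous, so $\Hs$ is separable.

The quotients $(K^i_{x+te_a}-K^i_x)/t$ are bounded, and their inner products with each $K_y^j$ converge to $\partial_{x_a}K_{ij}(x,y)$ as $t\to0$. They therefore converge weakly to a vector $K_x^{ai}$ with $\|K_x^{ai}\|^2\le M$ and $\ip f{K_x^{ai}}=\partial_af_i(x)$ for all $f\in\Hs$. Define
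\[
\phi_\theta(x)=\sum_i(s_\theta+\nabla\cdot m_\theta)_i(x)\,K_x^i+\sum_{a,i}(m_\theta)_{ai}(x)\,K_x^{ai}.
\]
This is a uniformly bounded linear function of $c_\theta(x)$, and the product rule gives $\ip f{\phi_\theta(x)}=\St_\theta[f](x)$. These inner products are measurable in $x$, so $\phi_\theta$ is measurable by separability.

Taking $f=K_y^j$ shows that applying $\St_\theta$ in $x$ to the columns of $K(x,y)$ produces the function $\phi_\theta(x)\in\Hs$, evaluated at $y$. Applying $\St_\theta$ to this function gives $k^0_\theta(x,y)=\ip{\phi_\theta(x)}{\phi_\theta(y)}$. Finally, $\Q\,\St_\theta[f]=\ip f{\Q\phi_\theta}$ has supremum $\|\Q\phi_\theta\|$ over the unit ball. \qed

\subsection{Proof of Proposition~\ref{prop:ident}: Identifiability}\label{app:ident}

The argument is that of \cite{Barp,Liu}. We have $\St_\theta[f]=\delta_\theta\cdot f+q^{-1}\nabla\cdot(qm_\theta f)$. For $f=K_y^j$ the last term has mean zero, by the Stein class condition. Since these $f$ span a dense subspace,
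\begin{equation}\label{eq:delta}
\Q\phi_\theta=\int K(\cdot,x)\delta_\theta(x)\dd\Q(x),
\qquad
L(\theta)=\iint\delta_\theta(x)^\top K(x,y)\delta_\theta(y)\dd\Q(x)\dd\Q(y).
\end{equation}
As $\delta_{\theta_*}=0$, we get $L(\theta_*)=0$. Conversely, if $L(\theta)=0$ then $\delta_\theta=0$, because $K$ is IPD, $q>0$ and $\delta_\theta$ is continuous. Invertibility of $m_\theta$ gives $\nabla\log(p_\theta/q)=0$. Thus $p_\theta=q$ on the connected set $\X$, and $\theta=\theta_*$. \qed

\section{The Information Tensor}\label{app:info}

Assume the hypotheses of Theorem~\ref{thm:clt}. Let $\phi'_\theta(x)=T_x\nabla_\theta c_\theta(x)$ be the derivative of $\phi_\theta(x)$ in $\theta$. It is a linear map $\R^r\to\Hs$, or equivalently an element of $\Hs^r$, and it is regular on $B$. We write $\top$ for adjoints and a subscript $*$ for evaluation at $\theta_*$, and set
\[
\mu=\Q\phi_*,\qquad D=\Q\phi'_* .
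\]
Dominated convergence gives $\Q\phi_{\theta_*+h}=\mu+Dh+o(\|h\|)$. If $L(\theta_*)=0$ then $\mu=0$, so \eqref{eq:g} holds with
\begin{equation}\label{eq:gram}
g=D^\top D .
\end{equation}
Appendix~\ref{app:proofs} uses nothing more. The next two paragraphs relate $g$ to the expressions in \cite{Barp}, in the setting of Proposition~\ref{prop:ident}.

\paragraph{The definition in \cite{Barp}.} There the divergence $\Delta(\alpha,\theta)=\dksd_{K,m}(\P_\alpha\|\P_\theta)^2$ is treated as twice differentiable, and the tensor is defined as $-\frac12\partial_\alpha\partial_\theta\Delta$ at $(\theta_*,\theta_*)$. Since $\Delta\ge0$ vanishes on the diagonal, its Hessian at that point is positive semi-definite and annihilates every vector $(v,v)$. Hence $-\frac12\partial_\alpha\partial_\theta\Delta=\frac12\partial_\theta^2\Delta=g$.

\paragraph{The integral formula.} Let $w_j=m_\theta^\top\partial_{\theta_j}\nabla_x\log p_\theta$ at $\theta_*$, which equals $\partial_{\theta_j}\delta_\theta$ there. By differentiating under the integral sign, \cite[Proposition 3]{Barp} evaluates the tensor as
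\begin{equation}\label{eq:gint}
g_{jk}=\iint w_j(x)^\top K(x,y)\,w_k(y)\dd\Q(x)\dd\Q(y).
\end{equation}
The same operation in \eqref{eq:delta} gives $De_j=\int K(\cdot,x)w_j(x)\dd\Q(x)$, and so \eqref{eq:gint}. Since $\delta_\theta=s_\theta-m_\theta^\top\nabla\log q$, the interchange is justified if $\sup_B\|\nabla_\theta m_\theta\|\,\|\nabla\log q\|\in L^1(\Q)$, and in particular if $m$ does not depend on $\theta$. On $\X=\R^d$ it is enough that $w_j\in L^1(\Q)$. Indeed, for $\chi\in C_c^\infty$ and $f=K_y^i$, integration by parts gives
\[
\Q\big[\chi\ip f{\phi_\theta}+\nabla\chi\cdot m_\theta f\big]=\Q[\chi\,\delta_\theta\cdot f].
\]
We may differentiate this at $\theta_*$, because $\nabla\log q$ is bounded on the support of $\chi$. Letting $\chi\to1$ and $\nabla\chi\to0$ boundedly then gives $\ip f{De_j}=\Q[w_j\cdot f]$.

\section{Proofs of Consistency and Asymptotic Normality}\label{app:proofs}

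\subsection{Proof of Theorem~\ref{thm:cons}: Strong Consistency}

Apply Lemma~\ref{lem:mean} to $\phi_\theta$ on a compact set $C\subset\Theta$. Almost surely, the first term on the right of \eqref{eq:square} converges uniformly to the continuous function $L$, and the second is at most $\varepsilon_n^2\to0$. Hence $L_n\to L$ uniformly on $C$.

Fix a small $\eta>0$. In the compact case, take $C=\Theta$ and $S=\{\theta\in\Theta:\|\theta-\theta_*\|\ge\eta\}$. In the convex case, let $C\subset\Theta$ be the closed ball of radius $\eta$ about $\theta_*$, and let $S$ be its boundary. In both cases $S$ is compact and omits $\theta_*$, so $\inf_SL>L(\theta_*)$. Almost surely, therefore, for all large $n$,
\[
L_n(\theta)>L_n(\theta_*)\qquad\text{for all }\theta\in S .
\]
In the convex case this inequality extends to every $\theta\in\Theta\setminus C$, because the segment from $\theta_*$ to $\theta$ crosses $S$. So the minimisers of $L_n$ over $\Theta$ are its minimisers over $C$. They exist by continuity, and they lie within $\eta$ of $\theta_*$. Let $\eta\to0$ along a sequence. \qed

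\subsection{Proof of Theorem~\ref{thm:clt}: Asymptotic Normality}

Put $h=\hat\theta_n-\theta_*$. We work on the event $\hat\theta_n\in\operatorname{int}B$, whose probability tends to one. Define
\[
Z_n=\Q_n\phi_*-\mu,\qquad A_n=\Q_n\phi'_{\hat\theta_n},\qquad \bar A_n=\int_0^1\Q_n\phi'_{\theta_*+th}\dd t ,
\]
so that $\Q_n\phi_{\hat\theta_n}=\mu+Z_n+\bar A_nh$. By independence $\mathbb E\|Z_n\|^2\le\Q\|\phi_*\|^2/n$, so $Z_n=O_p(n^{-1/2})$. Apply Lemma~\ref{lem:mean} to $\phi'_\theta$ on $B$, with envelope $F$. Since $h\xrightarrow{p}0$, both $A_n$ and $\bar A_n$ converge to $D$ in probability.

The gradient of \eqref{eq:square} vanishes at $\hat\theta_n$, which gives the normal equations
\[
A_n^\top(\mu+Z_n+\bar A_nh)=\frac1{n^2}\sum_{i=1}^n\phi'_{\hat\theta_n}(X_i)^\top\phi_{\hat\theta_n}(X_i).
\]
We have $\|\phi'_{\hat\theta_n}\|\le F$ and $\|\phi_{\hat\theta_n}\|\le\|\phi_*\|+F\|h\|$. By Cauchy--Schwarz, the right side has norm at most
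\begin{equation}\label{eq:diaggrad}
\varepsilon_n\,n^{-1/2}\big(\Q_n\|\phi_*\|^2\big)^{1/2}+\varepsilon_n^2\|h\|=o_p\big(n^{-1/2}+\|h\|\big).
\end{equation}
Consequently
\begin{equation}\label{eq:normal}
A_n^\top\mu+D^\top Z_n+D^\top Dh=o_p\big(n^{-1/2}+\|h\|\big).
\end{equation}
Also, differentiating $k^0_\theta(x,y)=\ip{\phi_\theta(x)}{\phi_\theta(y)}$ and then integrating in $y$ gives
\[
\psi(x)=D^\top\phi_*(x)+\phi'_*(x)^\top\mu .
\]

\paragraph{Part (a).} Here $\mu=0$, so $\psi=D^\top\phi_*$ is centred and square integrable. By \eqref{eq:gram}, equation \eqref{eq:normal} reads
\begin{equation}\label{eq:linear}
\Q_n\psi+g\,h=o_p\big(n^{-1/2}+\|h\|\big).
\end{equation}
The central limit theorem in $\R^r$ gives $\sqrt n\,\Q_n\psi\xrightarrow{d}\mathcal N(0,\Sigma)$. As $g$ is invertible, \eqref{eq:linear} yields $\|h\|\le O_p(n^{-1/2})+o_p(1)\|h\|$, so $h=O_p(n^{-1/2})$. Substituting this back into \eqref{eq:linear} gives $\sqrt n\,h=-g^{-1}\sqrt n\,\Q_n\psi+o_p(1)$, as claimed.

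\paragraph{Part (b).} Since $\theta_*$ is an interior minimiser, $D^\top\mu=\frac12\nabla L(\theta_*)=0$. Thus $\psi$ is again centred, it is square integrable by assumption, and $D^\top Z_n=\Q_n[D^\top\phi_*]$. Expand $A_n$ along the segment from $\theta_*$ to $\hat\theta_n$, as we did for $\Q_n\phi_{\hat\theta_n}$, and apply Lemma~\ref{lem:mean} to the second derivative of $\phi_\theta$. This gives
\[
A_n^\top\mu=\Q_n\big[(\phi'_*)^\top\mu\big]+\big(R+o_p(1)\big)h,
\qquad R_{jk}=\ip{\Q\,\partial_{\theta_j}\partial_{\theta_k}\phi_*}{\mu}.
\]
So \eqref{eq:normal} becomes \eqref{eq:linear} with $D^\top D+R$ in place of $g$. Differentiating $L(\theta)=\|\Q\phi_\theta\|^2$ twice, by dominated convergence, shows that this matrix is $\frac12\nabla^2L(\theta_*)$. The proof ends as in part (a). \qed

\end{document}
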